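\documentclass[11pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\newcommand{\bZ}{\mathbb Z}
\newcommand{\bF}{\mathbb F}
\newcommand{\bP}{\mathbb P}
\newcommand{\bT}{\mathbb T}
\newcommand{\cO}{\mathcal O}
\newcommand{\cG}{\mathcal G}
\newcommand{\cX}{\mathcal X}
\newcommand{\cY}{\mathcal Y}
\newcommand{\fm}{\mathfrak m}
\newcommand{\fn}{\mathfrak n}
\newcommand{\sm}{\mathrm{sm}}
\newcommand{\st}{\mathrm{st}}
\DeclareMathOperator{\Def}{Def}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Tr}{Tr}
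\DeclareMathOperator{\Nm}{Nm}

\title{Liftings of wild and infinitesimal actions on K3 surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{14J28 (Primary) 14D15, 14L15, 14L30 (Secondary)}

\begin{document}

\begin{abstract}
We study actions on K3 surfaces in characteristic $p>0$, with rational double points allowed, whose quotients are again K3 surfaces. For all finite groups, wild or not, and for all group schemes of order $p$, we prove that on a suitable birational model the action deforms along every deformation of the group scheme. In particular every such $\alpha_p$-action lifts to characteristic $0$, and deforms formally both to a $\mu_p$-action and to a $\bZ/p\bZ$-action. We also prove that Matsumoto's $\bZ/p\bZ$-, $\mu_p$-, and $\alpha_p$-coverings of K3 surfaces, including the non-normal ones, are precisely the reductions of symplectic automorphisms of order $p$ in characteristic $0$ whose quotients have potential good reduction.
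\end{abstract}

\maketitle

\section{Introduction}

An \emph{RDP K3 surface} is a proper surface with at worst rational double points (RDPs) whose minimal resolution is a K3 surface. A smooth K3 surface in characteristic $p$ has no vector fields \cite{RS76}, and consequently it has unobstructed deformations and lifts to characteristic $0$ \cite{De}. Unobstructedness persists in the presence of an action of a linearly reductive group scheme, because taking invariants is exact. This argument says nothing about wild finite groups or about $\alpha_p$. For $\bZ/p\bZ$ and $\alpha_p$ even the usual notion of a symplectic action is empty, as they always preserve the $2$-form.

Matsumoto \cite{Ma} studied instead the actions of group schemes of order $p$ whose quotients are RDP K3 surfaces, extending work of Dolgachev--Keum \cite{DK01} on $\bZ/p\bZ$. He found that $\alpha_p$ behaves like $\bZ/p\bZ$, that $\mu_p$ behaves like a symplectic automorphism in characteristic $0$, and that the total index of the quotient singularities is $24(p-1)/(p+1)$ in all cases. He also showed that each RDP K3 surface with the right singularities has such a covering, which may be only ``K3-like''. In this paper we show that these analogies have a single cause: all of these objects are reductions of symplectic automorphisms in characteristic $0$.

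\medskip

The paper is organized as follows.

In Section \ref{sec:prelim} we prove a local-global principle. If a finite group scheme acts on an RDP K3 surface freely outside finitely many smooth points, then all obstructions to equivariant deformation are local (Proposition \ref{prop:local-global}). In Section \ref{sec:local} we show that the local obstructions vanish for $p$-groups and for group schemes of order $p$ whenever the quotient singularity is an RDP (Theorem \ref{thm:local}).

Our first main result (Theorem \ref{thm:smooth}) concerns a finite group scheme $G$, either reduced or of order not divisible by $p^2$, acting on an RDP K3 surface $X$ with RDP K3 quotient. After a canonical partial resolution of $X$, the morphism of deformation functors
\[ \Def(X,G)\to\Def(G) \]
is formally smooth. Hence every such action of a finite group lifts formally over the Witt ring $W$. An $\alpha_p$-action lifts formally over $W[\sqrt p]$, and its versal deformation ring is a power series ring over $W[[a,b]]/(ab-p)$. The two branches in characteristic $p$ parametrize $\mu_p$- and $\bZ/p\bZ$-actions (Corollary \ref{cor:versal}).

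In Sections \ref{sec:coverings}--\ref{sec:lifting} we turn to algebraic families. We show that the configurations of singularities found in \cite{Ma} are dictated by Nikulin's lattices (Lemma \ref{lem:lattice}). A symplectic automorphism of order $p$ in characteristic $0$, whose quotient has potential good reduction, specializes to one of the coverings of \cite{Ma} (Theorem \ref{thm:reduction}). Conversely, and this is our second main result, each of these coverings has a projective lifting whose generic fiber is a smooth K3 surface with a symplectic automorphism (Theorem \ref{thm:lifting}). This includes the coverings that are non-normal or have a non-rational singularity. Section \ref{sec:example} contains an example.

We do not treat actions with rational quotient. We also leave open whether Theorem \ref{thm:smooth} holds for all non-reduced group schemes of order divisible by $p^2$.

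\medskip

The closest earlier results are those of Liedtke \cite{Li} and Ekedahl--Hyland--Shepherd-Barron \cite{EHS} on Enriques surfaces in characteristic $2$, which concern free actions of group schemes of order $2$. Reid \cite{Re} uses Tate--Oort group schemes to put certain Godeaux surfaces in one family. In our situation there are fixed points, and they are the main difficulty. Our local-global principle is modelled on that of Bertin--M\'ezard \cite{BM} for curves. Tame symplectic groups are studied in \cite{DK09}. For odd $p$, Jang \cite{Ja} lifts weakly tame automorphisms of K3 surfaces of finite height, and the existence of some lifting of our $\bZ/p\bZ$-actions can be deduced from this. Automorphisms that do not extend to smooth models are studied in \cite{MaExt}.

Throughout, $k$ is an algebraically closed field of characteristic $p>0$ and $W=W(k)$. RDPs are named as in Artin \cite{Ar77}. The \emph{total index} of an RDP surface is the number of exceptional curves of its minimal resolution. A $\mu_p$- or $\alpha_p$-action is \emph{maximal} if no singular point maps to a singular point of the quotient \cite[Definition 3.4]{Ma}.

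\section{Preliminary on equivariant deformations}\label{sec:prelim}

\subsection{Obstruction classes}

Let a finite group scheme $G$ act on a $k$-scheme $X$. For an Artinian local $W$-algebra $R$ with residue field $k$, let $\Def(G)(R)$ be the set of isomorphism classes of finite flat deformations $G_R$ of $G$. Let $\Def(X,G)(R)$ classify such $G_R$ together with a flat deformation $X_R$ and a $G_R$-action extending the given action.

Let $R'\to R$ be a small extension, that is, a surjection with kernel $\tau R'\cong k$. Fix $(X_R,G_R)$ and a lifting $G_{R'}$ of $G_R$. Regard $\bT=R\mathcal Hom(L_{X/k},\cO_X)$ as a complex on the stack $[X/G]$. There is a class in $H^2([X/G],\bT)$ that vanishes if and only if $X_R$ lifts to $R'$ with an action of $G_{R'}$ (\cite[Chapitre VII]{Il}, or \cite{Ol} applied to $[X_R/G_R]\to BG_R$). It is compatible with restriction to stable open subschemes and to flat closed subgroup schemes of $G_{R'}$.

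If $X=\Spec B$ is smooth, with module of derivations $T_B$, this class lies in $H^2(G,T_B)$. It is obtained by lifting $B_R$ and its coaction arbitrarily and measuring the failure of coassociativity. When it vanishes, the liftings form a torsor under $H^1(G,T_B)$. The same description applies to $B=k[[x,y]]$, with continuous derivations, and is compatible with completion. We call an action \emph{unobstructed} if all of these classes vanish. This means that $\Def(X,G)\to\Def(G)$ is formally smooth.

\subsection{A local-global principle}

\begin{prop}\label{prop:local-global}
Let a finite group scheme $P$ act on an RDP K3 surface $X$, freely outside a finite set of smooth points. Let $q\colon[X/P]\to Y=X/P$ be the natural morphism. Then $R^2q_*\bT$ is supported on the image of that set, and
\[ H^2([X/P],\bT)\to H^0(Y,R^2q_*\bT) \]
is injective.
\end{prop}

\begin{proof}
As $X$ is a normal local complete intersection, $L_{X/k}=\Omega^1_X$ is torsion-free of projective dimension at most $1$. A global section of $\Omega^1_X$ pulls back to zero on the minimal resolution by \cite{RS76}, so it is zero. Since $\omega_X\cong\cO_X$, Serre duality gives
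\begin{equation}\label{eq:ext}
H^2(X,\bT)=\Ext^2(\Omega^1_X,\cO_X)=0 .
\end{equation}

The complex $\bT$ has cohomology in degrees $0$ and $1$, the latter only at $\Sing(X)$, and $q$ is an isomorphism where the action is free. This gives the first assertion and shows that $R^1q_*\bT$ has finite support. By the Leray spectral sequence, the kernel in question is the image of $H^2(Y,R^0q_*\bT)$.

Let $\rho\colon X\to[X/P]$ be the tautological torsor and $\pi=q\rho$. The vector bundle $\rho_*\cO_X$ is associated with the regular representation of $P$, which has the trivial representation as a quotient. This gives a surjection $\rho_*\cO_X\to\cO_{[X/P]}$, hence a morphism $\rho_*\rho^*\bT\to\bT$, hence a commutative square
\[
\begin{array}{ccc}
H^2(Y,\pi_*T_X)&\longrightarrow&H^2(X,\bT)\\
\downarrow&&\downarrow\\
H^2(Y,R^0q_*\bT)&\longrightarrow&H^2([X/P],\bT).
\end{array}
\]
The morphism $\pi_*T_X\to R^0q_*\bT$ is surjective outside a finite subset of the surface $Y$, so the left arrow is surjective. By \eqref{eq:ext} the bottom arrow is zero.
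\end{proof}

We will also use the following well-known fact.

\begin{lem}\label{lem:quasi-etale}
Let $A\subset A'$ be a finite extension of complete normal $2$-dimensional local $k$-algebras, \'etale outside the closed point. If $A$ is an RDP, then $A'$ is an RDP or regular.
\end{lem}

\begin{proof}
A generator of $\omega_A$ is a regular $2$-form on the minimal resolution. Its pullback generates $\omega_{A'}$, and is regular on any resolution of $\Spec A'$ that maps to the resolution of $\Spec A$. Hence $A'$ is canonical.
\end{proof}

\section{Local actions with RDP quotients}\label{sec:local}

In this section $B=k[[x,y]]$, with maximal ideal $\fm$, and $T=T_B$.

\begin{thm}\label{thm:local}
Let $P$ be a finite $p$-group or a group scheme of order $p$. Suppose $P$ acts on $B$, fixing the closed point and freely outside it, and that $A=B^P$ is an RDP. Then the action is unobstructed.
\end{thm}

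If $P=\mu_p$ then $H^2(P,T)=0$. In the other cases, by Artin's list of local fundamental groups \cite[Sections 4--5]{Ar77} and by \cite[Lemma 3.6(2)]{Ma}, either $P$ is $\bZ/p\bZ$ or $\alpha_p$ with $p\le5$, or $P=\bZ/4\bZ$ and $A$ is of type $E_7^3$.

Suppose for the moment that $P$ is $\bZ/p\bZ=\langle g\rangle$ or $\alpha_p$. Its group algebra is $kP=k[\delta]/(\delta^p)$, where $\delta$ is $g-1$ or a derivation. We have
\[ \delta(bc)=\delta(b)c+b\delta(c)+\varepsilon\,\delta(b)\delta(c), \]
with $\varepsilon=1$ or $0$ respectively. Put $\Tr=\delta^{p-1}$, and let $\Nm(b)$ be $\prod_ig^i(b)$ or $b^p$ respectively. For any $P$-module, $H^2$ is $\ker\delta/\operatorname{im}\Tr$. Let $\fn$ be the maximal ideal of $A$. By \cite[Lemmas 3.6(2) and 6.6(4)]{Ma},
\begin{equation}\label{eq:trace}
\Tr(\fm)=\Tr(B)=\fn\qquad\text{if }p=3,5 .
\end{equation}

Let $P_R$ be a deformation of $P$, with group algebra $RP_R=\cO(P_R)^\vee$. Fix $m\ge1$, and let $C_R$ be the completion at the origin of the symmetric algebra of $(RP_R)^{\oplus m}$. Write $C=C_k$. The invariants of $RP_R$ form a free direct summand of rank $1$ whose formation commutes with base change, so $\Tr$ lifts to an operator $C_R\to C_R^{P_R}$. So does $\Nm$: take the norm of the coaction along $C_R\to C_R\otimes\cO(P_R)$. Let $C_R^\st\subset C_R^{P_R}$ be the closed $R$-subalgebra generated by all traces and norms. For a lifting $P_{R'}$ along a surjection $R'\to R$, the map $C_{R'}^\st\to C_R^\st$ is surjective.

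\begin{lem}\label{lem:ci}
Suppose there is an equivariant surjection $C\to B$ that maps $C^\st$ onto $A$, and whose kernel is generated by elements $f_1,\dots,f_c\in C^\st$ with linearly independent linear terms. Then the action on $B$ is unobstructed.
\end{lem}

\begin{proof}
If $F_i\in C_R^\st$ lift the $f_i$, then $C_R/(F_1,\dots,F_c)$ is an equivariant deformation of $B$. It lifts along every lifting of $P_R$, because the $F_i$ do. We show by induction on the length of $R$ that every equivariant deformation has this form.

The invariant elements $f_i$ give an exact sequence of $P$-modules
\[ 0\to T\to T_C\otimes_CB\to B^{\oplus c}\to0 . \]
The middle term is the tensor product of $B$ with a free $kP$-module, hence is free over $kP$. So the boundary map $\partial\colon A^{\oplus c}\to H^1(P,T)$ is surjective.

Let $R'\to R$ be a small extension with kernel $(\tau)$, and let $B_{R'}$ be a deformation whose reduction is $C_R/(F_i)$. Choose liftings $F_i'\in C_{R'}^\st$. Then $B_{R'}$ and $C_{R'}/(F_i')$ differ by a class in $H^1(P,T)$. Replacing $F'_i$ with $F'_i+\tau\tilde a_i$, where $\tilde a_i\in C_{R'}^\st$ lifts $a_i\in A$, changes this class by $\pm\partial(a_1,\dots,a_c)$. Hence we can make it zero.
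\end{proof}

\begin{lem}\label{lem:coord}
Suppose $p=3$ or $5$. There are coordinates with $\delta(x)=y$ and
\[ \delta(y)\equiv\begin{cases}0&(p=3)\\x^2&(p=5)\end{cases}\pmod{(x^3,xy,y^2)} . \]
\end{lem}

\begin{proof}
As $A$ has multiplicity $2$, there are $h_1,h_2\in\fn$ with $\dim_kB/(h_1,h_2)=2p$. Give $x,y$ positive integral weights $w_1,w_2$. If all elements of $\fn$ have weight at least $w$, then
\begin{equation}\label{eq:bezout}
w^2\le 2p\,w_1w_2 ,
\end{equation}
as one sees by substituting $x=s^{w_1}$, $y=t^{w_2}$.

If $\delta$ were zero on $\fm/\fm^2$, then \eqref{eq:trace} would give $\fn\subset\fm^p$, contradicting \eqref{eq:bezout}. Since $\delta$ is nilpotent, we may thus assume $\delta(x)=y$ and $\delta(y)\equiv cx^2$ modulo $(x^3,xy,y^2)$, with $c\in k$.

If $p=3$, then $\delta^2(y)=0$. The coefficient of $xy$ in $\delta^2(y)$ is $2c$, so $c=0$.

Suppose $p=5$. If $c=0$, then $\delta$ raises weights for $(w_1,w_2)=(1,2)$. By \eqref{eq:trace} we could take $w=5$, contradicting \eqref{eq:bezout}. So $c\ne0$, and we replace $(x,y)$ with $(cx,cy)$.
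\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:local}]
\emph{The case $|P|=2$.} We claim that, for suitable coordinates, $A$ is topologically generated by $\Nm(x)$, $\Nm(y)$, and the trace of an element of $\fm^2$. For $\bZ/2\bZ$ this is Artin's theorem \cite{Ar75}, the third generator being $\Tr(x\,g(y))$.

For $\alpha_2$, by \cite[Theorem 3.8]{Ma} we have $A=k[[x^2,y^2,Z]]$ and $\delta=h(Z_y\partial_x+Z_x\partial_y)$ for some $Z,h\in B$. Here $h$ is a unit, since the fixed point is isolated. Each element of $A$ has the form $c_0+c_1Z$ with $c_i\in k[[x^2,y^2]]$, and its differential is $c_1\,dZ$. Applying this to $\delta(x),\delta(y)\in A$, we get
\[ d\Tr(xy)=h\,dZ+y\,d\delta(x)+x\,d\delta(y)\in B^*\,dZ . \]
Thus $\Tr(xy)=c_0+c_1Z$ with $c_1$ a unit, which proves the claim.

Now take $m=2$, and send the generators $v_1,v_2$ of $(kP)^{\oplus2}$ to $x,y$. By the claim, $C^\st\cap\fm_C^2$ maps onto $\fn$. Choose $\phi_i\in C^\st\cap\fm_C^2$ with the same image as $\Tr(v_i)$. The elements $f_i=\Tr(v_i)-\phi_i$ lie in the kernel and have independent linear terms. They generate the kernel because $\dim C=4$. Lemma \ref{lem:ci} applies.

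\emph{The case $|P|=3$.} Take coordinates as in Lemma \ref{lem:coord}, with weights $(1,2)$, so that $\delta$ raises weights. Take $m=1$ and send the generator $v$ to $x$. This gives a surjection $C\to B$, and $C^\st$ maps onto $A$ by \eqref{eq:trace}. Write $\Nm(x)=\Tr(h)$ with $h\in\fm$. Since $\Nm(x)$ has weight $3$, the element $h$ has weight $1$, that is, its coefficient of $x$ is nonzero. If $\tilde h\in C$ lifts $h$, then $f=\Nm(v)-\Tr(\tilde h)$ lies in the kernel, and its linear term is a nonzero multiple of $\delta^2(v)$. As $\dim C=3$, it generates the kernel, and Lemma \ref{lem:ci} applies.

\emph{The case $|P|=5$.} We show that $H^2(P,T)=0$. Take coordinates as in Lemma \ref{lem:coord}, with weights $(2,3)$. Then $\delta$ raises weights, and its leading part is the derivation $D=y\partial_x+x^2\partial_y$ of weight $1$. On $T$ the leading part of $\delta$ is $[D,-]$. By successive approximation, it suffices to show $\ker D=\operatorname{im}D^4$ on $T$. Since $D$ preserves $dx\wedge dy$, we may replace $T$ with $\Omega=B\,dx\oplus B\,dy$.

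The derivation $D$ defines an $\alpha_5$-action with quotient $E_8^0$ \cite[Lemma 3.6(2)]{Ma}, so \eqref{eq:trace} holds for it. Put $Z=y^2+x^3$ and $J=(x^2,y)$. Then $D(xy)=Z$ and $D^4(x)=2Z$. Contraction with $D$ gives an equivariant exact sequence
\[ 0\to B\,dZ\to\Omega\xrightarrow{\ \iota\ }J\to0 . \]
Let $\eta\in\Omega$ with $D\eta=0$. By \eqref{eq:trace} we have $\iota(\eta)\in D^4(\fm)=kZ+D^4(J)$. After subtracting an element of $D^4(\Omega)$, we may assume $\iota(\eta)=aZ$ with $a\in k$. Then $\eta=a\,d(xy)+b\,dZ$ with $b\in B$, and
\[ 0=D\eta=(a+D(b))\,dZ . \]
As $D(b)\in\fm$, we get $a=0$ and $D(b)=0$. Hence $\eta=D^4(b\,dx/2)$.

\emph{The case $P=\bZ/4\bZ$.} Let $g(s,t)=(t,s^{-1})$ on $\bP^1\times\bP^1$ in characteristic $2$, and let $V$ be the quotient by $\langle g\rangle$. A resolution of $V$ is separably unirational, hence rational. Also $H^2(V,\cO_V)=H^0(V,\omega_V)^\vee=0$, since $2$-forms pull back injectively. By the Leray spectral sequence $V$ has rational singularities. Near $(1,1)$ the action is free outside this point and preserves $ds/s\wedge dt/t$. So the image of $(1,1)$ is an RDP with fundamental group $\bZ/4\bZ$, that is, $E_7^3$. By the uniqueness of the universal covering, we may assume that our action is the completion of this one.

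Then $g$ interchanges the summands of $T=Bs\partial_s\oplus Bt\partial_t$, so $T$ is induced from $\langle g^2\rangle$. By Shapiro's lemma, $H^2(P,T)\to H^2(\langle g^2\rangle,T)$ is injective. By Lemma \ref{lem:quasi-etale} we are reduced to the case $|P|=2$.
\end{proof}

\section{Deformations of actions on RDP K3 surfaces}\label{sec:global}

\begin{thm}\label{thm:smooth}
Let a finite group scheme $G$ act faithfully on an RDP K3 surface $X$, and suppose that $Y=X/G$ is an RDP K3 surface. Assume one of the following.
\begin{enumerate}
\item $G$ is reduced and $X$ is smooth.
\item $G$ is not reduced, $p^2\nmid|G|$, and the action of the identity component $G^0$ is maximal.
\end{enumerate}
Then $\Def(X,G)\to\Def(G)$ is formally smooth.
\end{thm}

The conditions on $X$ only select a birational model: the minimal resolution in (1), and the partial resolution of \cite[Corollary 3.5]{Ma} in (2).

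\begin{proof}
Let $P$ be a Sylow $p$-subgroup in case (1), and $P=G^0$ in case (2). It extends to a flat closed subgroup scheme of any deformation of $G$. The morphism $[X/P]\to[X/G]$ is finite \'etale of degree prime to $p$, so restriction is injective on $H^2(-,\bT)$. It therefore suffices to show that the action of $P$ is unobstructed.

We claim that $P$ acts freely outside finitely many smooth points, whose images in $X/P$ are RDPs. In case (1), a generator of $\omega_Y$ pulls back to a nonzero regular $2$-form on $X$, which vanishes nowhere. So $X\to Y$ is \'etale over $Y^\sm$, and the claim follows from Lemma \ref{lem:quasi-etale} and the purity of the branch locus.

In case (2), the morphism $X/P\to Y$ is separable. So a resolution of $X/P$ carries a nonzero regular $2$-form, and $X/P$ is not rational. By \cite[Proposition 4.1]{Ma} the fixed locus is finite, and its image consists of RDPs or smooth points. A fixed RDP would map to an RDP \cite[Theorem 3.3(2)]{Ma}, contrary to maximality. Finally, an isolated fixed point of a derivation on a smooth surface maps to a singular point \cite{RS76}. This proves the claim.

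By Proposition \ref{prop:local-global}, an obstruction class is determined by its images in the stalks of $R^2q_*\bT$. These have finite length. By completion and Shapiro's lemma they are the groups $H^2(P_z,T_{\hat\cO_{X,z}})$, where $z$ runs over representatives of the non-free orbits and $P_z$ is the stabilizer. The images are the local obstruction classes, and they vanish by Theorem \ref{thm:local}.
\end{proof}

\begin{cor}\label{cor:versal}
Let $(X,G)$ be as in Theorem \ref{thm:smooth}.
\begin{enumerate}
\item If $G$ is reduced, the versal deformation ring of $(X,G)$ is a power series ring over $W$.
\item If $G=\alpha_p$, it is a power series ring over $W[[a,b]]/(ab-p)$. Thus it is regular and flat over $W$, and its special fiber has two smooth components meeting transversally. The group scheme is generically \'etale on one and generically multiplicative on the other. The pair $(X,G)$ lifts formally over $W[\sqrt p]$, but not over $W$.
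\end{enumerate}
\end{cor}

\begin{proof}
A reduced $G$ has only constant deformations. By Tate--Oort \cite{TO}, the versal deformation of $\alpha_p$ lives over $W[[a,b]]/(ab-p)$; it is \'etale where $a\neq0$ and multiplicative where $b\ne0$. By Theorem \ref{thm:smooth}, a versal ring of $\Def(X,G)$ is also versal for $\Def(G)$, hence is a power series ring over the minimal one.
\end{proof}

\begin{rem}
These liftings are formal. For general $G$ there may be no projective lifting, since some tame groups outside Mukai's list act symplectically on supersingular K3 surfaces \cite{OS}. For $|G|=p$ we construct projective liftings in Section \ref{sec:lifting}.
\end{rem}

\section{$\bZ/p\bZ$-, $\mu_p$-, $\alpha_p$-coverings and Nikulin's lattices}\label{sec:coverings}

From now on $p\le7$, and we put
\[ n=\frac{24}{p+1},\qquad r=n(p-1). \]
So $r=8,12,16,18$ for $p=2,3,5,7$. Each configuration in Table \ref{table} has total index $r$. We call the Dynkin types of its last two rows the \emph{wild types}.

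\begin{table}[ht]
\caption{Singularities of the quotient}\label{table}
\begin{tabular}{lllll}
\toprule
$G$&$p=2$&$p=3$&$p=5$&$p=7$\\
\midrule
$\mu_p$&$8A_1$&$6A_2$&$4A_4$&$3A_6$\\
$\bZ/p\bZ$&$2D_4^1$, $D_8^2$, or $E_8^2$&$2E_6^1$&$2E_8^1$&none\\
$\alpha_p$&$2D_4^0$, $D_8^0$, or $E_8^0$&$2E_6^0$&$2E_8^0$&none\\
\bottomrule
\end{tabular}
\end{table}

\begin{defn}
Let $G$ have order $p$, and let $Y$ be an RDP K3 surface with $\Sing(Y)$ as in the row of $G$. Let $X^\circ\to Y^\sm$ be a nontrivial $G$-torsor, and let $X$ be the spectrum of the direct image of $\cO_{X^\circ}$ on $Y$. We call $X\to Y$, with its $G$-action, a \emph{Nikulin covering}.
\end{defn}

We recall two results from \cite[Theorem 7.3]{Ma} and its proof. First, if $|G|=p$, then the quotient morphism of an action as in Theorem \ref{thm:smooth} is a Nikulin covering. Second, let $Y$ be as in the table, with $\Pic(Y^\sm)_{\mathrm{tors}}\ne0$ if $G=\mu_p$. Then $Y$ has a Nikulin covering with $X$ \emph{K3-like}: it is reduced and Gorenstein, $\omega_X\cong\cO_X$, and $h^i(\cO_X)=1,0,1$ for $i=0,1,2$.

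For $G=\mu_p$ the group $\Pic(Y^\sm)_{\mathrm{tors}}$ then has order $p$, so the torsor is unique up to $\Aut(G)$. The next lemma gives uniqueness in the other cases. Consequently every Nikulin covering is K3-like.

\begin{lem}\label{lem:unique}
Let $Y$ be an RDP K3 surface whose singularities are of wild type, with arbitrary coindices. Suppose $Y^\sm$ has a nontrivial torsor under $G=\bZ/p\bZ$ or $\alpha_p$. Then $\Sing(Y)$ is as in the row of $G$, and the torsor is unique up to $\Aut(G)$.
\end{lem}

\begin{proof}
Suppose $G=\bZ/p\bZ$. Let $X$ be the normalization of $Y$ in the torsor and $\tilde X$ its minimal resolution. By Lemma \ref{lem:quasi-etale}, $\tilde X$ has trivial canonical bundle. Moreover $b_2(\tilde X)\ge b_2(Y)=22-r$, which is $14,10,6$ for $p=2,3,5$. By the classification of surfaces, $\tilde X$ is a K3 surface unless $p=5$ and $X=\tilde X$ is abelian. In that case $G$ acts trivially on $H^2_{\text{\'et}}=\bigwedge^2H^1_{\text{\'et}}$, hence on $H^1_{\text{\'et}}$, hence by translations, and $Y$ would be smooth.

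So $\tilde X$ is a K3 surface. Then $\tilde X/G$ is an RDP K3 surface \cite[Theorem 2.4]{DK01}, with singularities as in the row of $G$ \cite[Theorem 7.3(1)]{Ma}. It is a partial resolution of $Y$ with the same total index, so it equals $Y$, and $X$ is smooth. In particular every nontrivial torsor is nontrivial on the punctured neighborhood of each singular point. The local fundamental groups are $\bZ/p\bZ$, and uniqueness follows.

Suppose $G=\alpha_p$. The torsors are classified by the kernel of the Frobenius $F$ on $H^1(Y^\sm,\cO)$. In the exact sequence
\[ 0\to H^1(Y^\sm,\cO)\to\bigoplus_{w\in\Sing(Y)}H^2_w(\cO_Y)\to H^2(Y,\cO_Y), \]
the socle of each summand maps onto $H^2(Y,\cO_Y)\cong k$, by duality. Let $\ell_w$ be the length of the kernel of $F$ on $H^2_w(\cO_Y)$. This kernel is a submodule, so it contains the socle if it is nonzero. Hence our space of torsors has dimension $\sum_w\ell_w-1$.

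We compute $\ell_w$ by Fedder's method \cite{Fe}. Write $\hat\cO_{Y,w}=k[[x,y,z]]/(f)$. Then $H^2_w$ is the $f$-torsion of the top local cohomology of $k[[x,y,z]]$, and its Frobenius is $f^{p-1}$ times the Frobenius of the latter. So $\ell_w$ is the colength of $J+(f)$, where $J$ is the smallest ideal with $f^{p-1}\in J^{[p]}$. One reads off $J$ by expanding $f^{p-1}$ in the monomials with all exponents less than $p$, over the subring of $p$-th powers. Artin's equations \cite{Ar77} give the following.
\begin{itemize}
\item For $D_4^0$, $E_6^0$, $E_8^0$ with $p=2,3,5$ respectively, $f$ is $z^2+x^2y+xy^2$, $z^2+x^3+y^4$, $z^2+x^3+y^5$, and $J=(x,y,z)$. For coindex $1$ we have $J=(1)$.
\item For $D_8^0$ and $E_8^0$ with $p=2$, $f$ is $z^2+x^2y+xy^4$ or $z^2+x^3+y^5$, and $J=(x,y^2,z)$. For positive coindex one adds to $f$ one of $xyz$, $xy^2z$, $xy^3z$, $y^3z$, and then $J\supset(x,y,z)$.
\end{itemize}
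So $\sum_w\ell_w\le2$, with equality only if all coindices are $0$. This proves both assertions.
\end{proof}

Let $Q_0=A_{p-1}^{\oplus n}$, taken negative definite, and identify $Q_0^\vee/Q_0$ with $\bF_p^n$. The least value of $-v^2$ on the class $(c_i)$, with $0\le c_i<p$, is $\sum_ic_i(p-c_i)/p$. Put
\[ a=(1,\dots,1),\quad(1,\dots,1),\quad(1,2,1,2),\quad(1,2,4) \]
for $p=2,3,5,7$ respectively. \emph{Nikulin's lattice} $M$ is the preimage of $\bF_pa$ in $Q_0^\vee$. Its roots are those of $Q_0$, since the least value on each nonzero multiple of $a$ is $4$. Its discriminant group is $(\bZ/p\bZ)^{n-2}$.

In characteristic $0$, the quotient of a K3 surface by a symplectic automorphism of order $p$ has singularities $nA_{p-1}$, and the saturation of its exceptional lattice is $M$. Conversely, an RDP K3 surface with singularities $nA_{p-1}$ and non-saturated exceptional lattice is such a quotient. See \cite[Theorem 7.1]{Ma}.

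\begin{lem}\label{lem:lattice}
\
\begin{enumerate}
\item Let $Y$ be an RDP K3 surface over $k$, with minimal resolution $\tilde Y$ and exceptional lattice $Q\subset\Pic(\tilde Y)$. Suppose $M$ is embedded in $\Pic(\tilde Y)$ so that $Q_0$ has finite index in $Q$. Then either $Q=Q_0$, or $Q$ is of wild type and $M\subset Q$.
\item Each root lattice $Q$ of wild type contains $M$ with $Q/M\cong(\bZ/p\bZ)^s$. Here $s=1$, except that $s=2$ for $D_8$ and $s=3$ for $E_8$ when $p=2$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Suppose $Q$ has a root outside $Q_0$, of class $c$. Then $\sum c_i(p-c_i)=2p$, and $\sum c_ia_i=0$ in $\bF_p$ because $Q$ pairs integrally with $M$. For $p=7$ the first equation has no solution. For $p=2$ the class $c$ has four nonzero entries. For $p=3$ it has three, and they are equal. For $p=5$ it has two, forming an isotropic vector of $\bF_5^2$, which spans its own orthogonal complement.

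In each case, after replacing $c$ with a multiple, $c$ agrees with $a$ on half of the coordinates and vanishes on the other half. Then $a-c$ is also the class of a root of $Q+M$. A root in $Q\otimes\mathbb Q$ is, up to sign, effective and orthogonal to the ample classes of $Y$, so it lies in $Q$. Hence $M\subset Q$. The classes $c$ and $a-c$ enlarge the two halves of $Q_0$ to $2D_4$, $2E_6$, or $2E_8$ respectively. The only root lattices containing these with finite index are those of wild type.

(2) Use the embeddings just described and $2D_4\subset D_8\subset E_8$. The quotient is a subquotient of $\bF_p^n$, and its order is found by comparing discriminants.
\end{proof}

\section{Reductions of symplectic automorphisms of order $p$}\label{sec:reduction}

Let $\cO_K$ be a complete discrete valuation ring with residue field $k$, uniformizer $\varpi$, and fraction field $K$ of characteristic $0$. Let $X_K$ be a K3 surface with a symplectic automorphism $g$ of order $p$. Put $Y_K=X_K/\langle g\rangle$, with minimal resolution $\tilde Y_K$.

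\begin{thm}\label{thm:reduction}
Suppose $\tilde Y_K$ has potential good reduction, with algebraic spaces allowed as models. Then, after a finite extension of $K$, the action of $\langle g\rangle$ on $X_K$ extends to an action of a finite flat group scheme $\cG$ on a proper flat algebraic space $\cX$ over $\cO_K$, and the special fiber of $\cX\to\cX/\cG$ is a Nikulin covering.
\end{thm}

We first assume that a suitable model of $Y_K$ is given. We use the deformation from Kummer to Artin--Schreier theory of \cite{OSS}.

\begin{prop}\label{prop:extension}
Let $\tilde\cY\to\cY$ be a morphism of proper flat algebraic spaces over $\cO_K$ which on each fiber is the minimal resolution of an RDP K3 surface. Suppose the generic fiber of $\cY$ is $Y_K$, and its special fiber $Y$ has total index $r$. Then the conclusion of Theorem \ref{thm:reduction} holds with $\cX$ finite over $\cX/\cG=\cY$.
\end{prop}

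\begin{proof}
We may assume that $K$ contains a primitive $p$-th root of unity $\zeta$ and that the classes of $M$ are defined over $K$. Specialization embeds $M$ into $\Pic(\tilde Y)$ as in Lemma \ref{lem:lattice}(1).

Let $\cY^\circ$ be the smooth locus of $\cY$ over $\cO_K$. Over $Y_K^\sm$, the covering $X_K$ is the $\mu_p$-torsor given by a line bundle $L$, coming from $M\setminus Q_0$, and a trivialization of $L^{\otimes p}$. Extend $L$ to $\cY^\circ$. Since the special fiber is an irreducible principal divisor, $L^{\otimes p}$ remains trivial. Trivializations differ by constants, and define the same torsor after extending $K$.

We first extend the torsor to a torsor $\cX^\circ\to\cY^\circ$ under a finite flat group scheme, with nontrivial special fiber. If $Q=Q_0$, then $L|_{Y^\sm}$ is nontrivial, and we take the $\mu_p$-torsor defined by $L$.

Otherwise $Q$ is of wild type and $L|_{Y^\sm}$ is trivial, by Lemma \ref{lem:lattice}. Choose $\lambda\in\varpi\cO_K$ of largest valuation such that $\lambda$ divides $\zeta-1$ and $L$ is trivial modulo $\lambda$. On a suitable \'etale covering of $\cY^\circ$, the bundle $L$ has transition functions $g_{ij}=1+\lambda e_{ij}$, and $g_{ij}^p=u_i/u_j$ for units $u_i$. Since $\lambda^{p-1}$ divides $p$, we have $g_{ij}^p\equiv1\pmod{\lambda^p}$. So the $u_i$ glue modulo $\lambda^p$. The resulting function is constant, because $H^0(Y^\sm,\cO)=k$. After rescaling, $u_i=1+\lambda^pc_i$. Put
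\[ \psi(t)=\frac{(1+\lambda t)^p-1}{\lambda^p}\in\cO_K[t],\qquad\cG=\Spec\cO_K[t]/(\psi), \]
with group law $t+t'+\lambda tt'$. The equations $\psi(t_i)=c_i$, glued by $t_i=t_j+e_{ij}+\lambda e_{ij}t_j$, define the $\cG$-torsor $\cX^\circ$.

If $\lambda$ has smaller valuation than $\zeta-1$, then $\cG_k=\alpha_p$. The class of $(e_{ij})$ in $H^1(Y^\sm,\cO)$ is nonzero, since otherwise $L$ would be trivial modulo $\varpi\lambda$. So the special fiber is a nontrivial torsor.

If the valuations are equal, then $\cG$ is \'etale. Suppose the special fiber is the trivial torsor. Consider the normalization of $\cY$ in $X_K$. Its special fiber is connected, and has $p$ irreducible components meeting in only finitely many points. At a point where two of them meet, the completed local ring is a $3$-dimensional normal domain whose quotient by $\varpi$ has disconnected punctured spectrum. This contradicts Grothendieck's connectedness theorem \cite[Expos\'e XIII, Th\'eor\`eme 2.1]{SGA2}.

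In all cases, by Lemma \ref{lem:unique} and the discussion preceding it, the special fiber of $\cX^\circ$ defines a Nikulin covering $X\to Y$, and $\chi(\cO_X)=2$. Let $\cO_\cX$ be the direct image of $\cO_{\cX^\circ}$ on $\cY$. It is coherent, because $\cY$ is normal and $\cY\setminus\cY^\circ$ has codimension at least $2$. The space $\cX$ is flat over $\cO_K$, has generic fiber $X_K$, and inherits a $\cG$-action with quotient $\cY$. By left exactness of the direct image, $\cO_\cX/\varpi$ embeds in $\cO_X$, with cokernel of finite length. Both sheaves have Euler characteristic $2$, so they are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reduction}]
Extend $K$ so that $\tilde Y_K$ has a smooth proper model $\tilde\cY$, with special fiber $\tilde Y$, and all geometric line bundles are defined over $K$. We use two standard operations, for which see \cite[Section 4]{LM}. The contraction of an ADE configuration in $\tilde Y$ extends to a contraction of $\tilde\cY$ onto a flat algebraic space. A $(-2)$-curve of $\tilde Y$ whose class does not lift can be flopped, and this composes the specialization map with the reflection in that curve.

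Let $H$ be the pullback of an ample class of $Y_K$. Choose a general $h\in Q_0^\perp\subset\Pic(\tilde Y)\otimes\mathbb R$, so close to $H$ that $h\cdot v$ has the sign of $H\cdot v$ for every root $v$ with $H\cdot v\neq0$. The roots orthogonal to $h$ are those in $Q_0\otimes\mathbb Q$.

A curve $C$ with $h\cdot C<0$ is a $(-2)$-curve. Its class does not lift. Indeed, a lifting would be effective, so $H\cdot C\ge0$; then $H\cdot C=0$, so $C\in Q_0$ and $h\cdot C=0$. We may therefore flop $C$. After identifying the Picard groups through the reflection, this moves the ample chamber across one of the finitely many walls separating it from $h$. So after finitely many flops $h$ is nef.

The curves orthogonal to $h$ now form an ADE configuration spanning $Q_0\otimes\mathbb Q$. Contracting them gives a model $\cY$ of $Y_K$ as in Proposition \ref{prop:extension}.
\end{proof}

\section{Projective liftings of coverings}\label{sec:lifting}

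\begin{thm}\label{thm:lifting}
Let $X\to Y$ be a Nikulin covering with group scheme $G$. Then there are a finite extension $\cO_K$ of $W$, a finite flat group scheme $\cG$ over $\cO_K$, and a flat projective $\cO_K$-scheme $\cX$ with a $\cG$-action, with the following properties.
\begin{enumerate}
\item The special fiber of $(\cX,\cG)$ is $(X,G)$, and that of $\cX/\cG$ is $Y$.
\item The generic fiber is a smooth K3 surface with a symplectic action of $\bZ/p\bZ$.
\end{enumerate}
In particular this applies to every maximal $\alpha_p$-action on an RDP K3 surface with RDP K3 quotient.
\end{thm}

In the wild cases we lift $\tilde Y$ so that the sublattice $M\subset Q$ lifts and no other element of $Q$ does. We achieve this by imposing a Drinfeld level structure \cite{Dr} on the formal Brauer group. Deformation spaces of classes divisible by $p$ are also studied in \cite{Br}.

\begin{proof}
Let $Q\subset\Pic(\tilde Y)$ be the exceptional lattice and $H$ the pullback of an ample class of $Y$. If $G=\mu_p$, the saturation of $Q$ is $M$; put $N=M$ and $s=0$. Otherwise put $N=Q$ and choose $M\subset N$ as in Lemma \ref{lem:lattice}(2). Take a basis $e_1,\dots,e_r$ of $N$ such that $pe_1,\dots,pe_s,e_{s+1},\dots,e_r$ is a basis of $M$. The lattice $M\oplus\bZ H$ contains an ample class of $\tilde Y$.

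Let $S=W[[t_1,\dots,t_{20}]]$ be the universal deformation ring of $\tilde Y$ \cite{De}. Let $\Gamma$ be the formal Brauer group of the universal deformation. It is a smooth $1$-dimensional formal group over $S$ \cite{AM}, and we fix a coordinate $T$. The sequence $1\to1+\fm_S\cO\to\cO^*\to\cO_{\tilde Y}^*\to1$ defines a homomorphism
\[ \varphi\colon\Pic(\tilde Y)\to\Gamma(\fm_S). \]
A class $v$ lifts over a complete local $S$-algebra if and only if $\varphi(v)$ vanishes there (cf.\ \cite{Ar74}).

For $1\le i\le s+1$, put
\[ V_i=\Bigl\{\sum_{j<i}m_je_j\Bigm|0\le m_j<p\Bigr\},\qquad f_i(T)=\prod_{v\in V_i}(T-\varphi(v)), \]
and let $q_i(T)$ be the quotient in the Weierstrass division of $[p](T)$ by $f_i(T)$. Let $I\subset S$ be generated by the $r+1$ elements
\[ \varphi(H),\qquad q_i(\varphi(e_i))\quad(i\le s),\qquad\varphi(e_i)\quad(i>s). \]

\emph{Step 1: $I\subset\fm_S$.} Modulo $\fm_S$, the element $q_i(\varphi(e_i))$ is the coefficient of $T^{p^{i-1}}$ in $[p](T)$. So we need the height of $\tilde Y$ to be at least $s$. This is clear for $s\le1$. By \cite[Theorem 1.2]{MaHt}, an RDP K3 surface in characteristic $2$ has height at least $2$ if it has a point of type $D_8^0$ or $D_8^2$, and at least $3$ if it has a point of type $E_8^0$ or $E_8^2$.

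\emph{Step 2: over any complete local domain $S'$ with a local homomorphism $S/I\to S'$, the lattice $M$ lifts. If $S'$ has characteristic $0$, no element of $N\setminus M$ lifts.}

By translation, all roots of $[p](T)$ in $\fm_{S'}$ have the same multiplicity. It is $1$ in characteristic $0$, and a power of $p$ or $\infty$ in characteristic $p$. We show by induction that $f_i$ divides $[p]$ over $S'$, starting with $f_1=T$. If $f_i$ divides $[p]$, then $[p]=f_iq_i$, so $\varphi(e_i)$ is killed by $p$. Thus $\varphi$ is a homomorphism on $V_{i+1}\cong(\bZ/p\bZ)^i$. The roots of $f_i$ have a common multiplicity $p^m$, the order of its kernel on $V_i$.

If $\varphi(e_i)\notin\varphi(V_i)$, the roots of $f_{i+1}$ also have multiplicity $p^m$. Otherwise they have multiplicity $p^{m+1}$, and $q_i(\varphi(e_i))=0$ shows that the roots of $[p]$ have multiplicity greater than $p^m$. In either case $f_{i+1}$ divides $[p]$. This proves $\varphi(M)=0$. The second case is impossible in characteristic $0$, so there $\varphi$ is injective on $N/M$.

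\emph{Step 3: $\dim S/(I,p)\le19-r$.} Let $Z$ be an irreducible component of $\Spec S/(I,p)$, with its reduced structure. By Step 2, $M\oplus\bZ H$ lifts over $Z$. Hence the family over $Z$ is projective, and it has at least $\dim Z$ moduli. Let $Y'$ be its geometric generic fiber. It has Picard number at least $r+1$.

K3 surfaces of finite height and Picard number $\rho$ have at most $20-\rho$ moduli \cite[Section 4]{LiM}. This gives the bound if $Y'$ has finite height.

Otherwise $Y'$ has Picard number $22$ by the Tate conjecture \cite{MP,KM}. If $\sigma$ is its Artin invariant, then $\dim Z\le\sigma-1$ \cite{Og,RS78}. The form on $\Pic(Y')/p$ has rank $22-2\sigma$. This is at least the rank of the form on $M/pM$, which is $r-n+2=2,8,14,17$ for $p=2,3,5,7$. Hence $\sigma-1\le9,6,3,1$, whereas $19-r=11,7,3,1$.

\emph{Step 4: conclusion.} By Step 1 and Krull's theorem, $\dim S/I\ge20-r$. By Step 3, $p$ is not nilpotent in $S/I$. So there is a local homomorphism $S/I\to\cO_K$ to a discrete valuation ring finite over $W$. It defines a smooth projective lifting $\tilde\cY$ of $\tilde Y$.

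Since $H^1(\tilde Y,mH)=0$ for $m\geq0$, the scheme $\cY=\operatorname{Proj}\bigoplus_mH^0(\tilde\cY,mH)$ is a flat projective lifting of $Y$, and $\tilde\cY\to\cY$ contracts on each fiber the curves orthogonal to $H$. A root orthogonal to $H$ on the geometric generic fiber specializes into $Q$. By Step 2, applied to the finite extensions of $\cO_K$, these roots are exactly those of $M$, that is, those of $Q_0$.

So the geometric generic fiber of $\cY$ has singularities $nA_{p-1}$, and its exceptional lattice is not saturated. After extending $K$, it is the quotient of a K3 surface by a symplectic automorphism of order $p$. Proposition \ref{prop:extension} yields $(\cX,\cG)$, with $\cX$ finite over $\cY$, whose special fiber is a Nikulin covering of $Y$. The group scheme of this covering is determined by $\Sing(Y)$, and the covering is unique up to $\Aut(G)$ by Section \ref{sec:coverings}. Hence the special fiber is $(X,G)$.
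\end{proof}

\begin{rem}
Theorems \ref{thm:reduction} and \ref{thm:lifting} account for the observation of \cite[Remark 4.7]{Ma} that the total index does not depend on the group scheme: it is the rank of $M$. The group scheme specializes to $\mu_p$ exactly when $M\otimes\mathbb Q$ acquires no new roots on the special fiber, which is automatic for $p=7$.
\end{rem}

\section{Example}\label{sec:example}

\begin{example}[$p=2$]
Let $S=W[[\lambda,\mu]]/(\lambda\mu-2)$. Let $\cG$ be the group scheme with group algebra $S[\delta]/(\delta^2+\mu\delta)$ and product rule $\delta(bc)=\delta(b)c+b\delta(c)+\lambda\delta(b)\delta(c)$. It acts on $\bP^3_S$ by
\[ (\delta(w),\delta(x),\delta(y),\delta(z))=(x-\mu w,\ 0,\ z-\mu y,\ 0). \]
The involution $g=1+\lambda\delta$ fixes $x$ and $z$, and changes the signs of $x-\mu w$ and $z-\mu y$. Hence the six quadrics
\[ x^2,\quad xz,\quad z^2,\quad w^2-\lambda wx,\quad y^2-\lambda yz,\quad wz+xy-\mu wy \]
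are invariant. A general quadratic form in them defines a family of quartic surfaces with a $\cG$-action. At $\lambda=\mu=0$ we recover the $\alpha_2$-actions of \cite[Example 10.2]{Ma}. Where $\lambda=0\neq\mu$, the operator $\mu^{-1}\delta$ is a derivation of multiplicative type. Where $\mu=0\ne\lambda$, the involution $g$ is wild. In characteristic $0$ it is a Nikulin involution.
\end{example}

\end{document}
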